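\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,bm,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{Def}{Def}[section]
\newtheorem{Defi}[Def]{Definition}
\newtheorem{Them}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Examp}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Shi}{\mathrm{Shi}}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Inductive freeness for the extended Shi and Catalan arrangements of classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cones of the extended Shi and Catalan arrangements are free for every root system, but the general proof is algebro-geometric and does not show that they are inductively free. We prove inductive freeness for all root systems of types A, B, C and D, and more generally for all ideal-Shi arrangements of these types. The proof places them in a class of weighted arrangements which is closed under restriction to certain outermost hyperplanes. We show that every generic member of this class has an inductively free cone, and we determine its exponents.
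\end{abstract}

\section{Introduction}
All arrangements in this paper are finite sets of affine hyperplanes in $\R^V$, where $V$ is a set of $\ell\geq1$ elements. Put $S=\R[x_i\mid i\in V]$. Suppose that $\A$ is central, so that each $H\in\A$ is the kernel of a linear form $\alpha_H$. We call $\A$ free if
\begin{align*}
D(\A):=\{\theta\in\mathrm{Der}(S)\mid\theta(\alpha_H)\in\alpha_HS\ \text{for all}\ H\in\A\}
\end{align*}
has a basis over $S$. The degrees of a homogeneous basis form the multi-set $\exp(\A)$ of exponents. The cone $c\A$ of an affine arrangement is obtained by homogenizing all equations with a new variable $z$ and adjoining $\{z=0\}$.

For $H\in\A$, the restriction $\A^H$ consists of the nonempty intersections of $H$ with the other members of $\A$. Inductive freeness of central arrangements is defined recursively. Empty arrangements are inductively free. A nonempty $\A$ is inductively free if, for some $H\in\A$, both $\A\setminus\{H\}$ and $\A^H$ are inductively free and $\exp(\A^H)\subseteq\exp(\A\setminus\{H\})$. This combinatorial condition is strictly stronger than freeness. It holds for Coxeter arrangements by Barakat and Cuntz \cite{BC}, and for ideal subarrangements of Weyl arrangements by Cuntz, R\"ohrle and Schauenburg \cite{CRS}.

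We are concerned with the affine counterparts of these arrangements. Let $\Phi$ be an irreducible crystallographic root system, regarded as a set of linear forms, with positive system $\Phi^+$ and Coxeter number $h_\Phi$. An ideal is a downward closed subset $I$ of the root poset $\Phi^+$. For $k\geq1$, put
\begin{align*}
\Shi^k&:=\{\{\alpha=j\}\mid\alpha\in\Phi^+,\ j\in\Z,\ -k<j\leq k\},\\
\Shi^k_{+I}&:=\Shi^k\cup\{\{\alpha=-k\}\mid\alpha\in I\},\\
\Shi^k_{-I}&:=\Shi^k\setminus\{\{\alpha=k\}\mid\alpha\in I\}.
\end{align*}
The $\Shi^k_{\pm I}$ are the ideal-Shi arrangements. Among them are the extended Shi arrangement $\Shi^k$ and the extended Catalan arrangement $\Cat^k:=\Shi^k_{+\Phi^+}$. Edelman and Reiner \cite{ER} conjectured that $c\Shi^k$ and $c\Cat^k$ are free. Yoshinaga \cite{Yo} proved this using multi-arrangements and vector bundles, and Abe and Terao \cite{AT2} extended the theorem to all ideal-Shi arrangements.

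These proofs leave open whether the cones are inductively free. For $\Cat^k$ and $\Shi^k$ of type A this is known from the work of Edelman and Reiner \cite{ER} and Athanasiadis \cite{Ath}, and rank two is treated by addition in \cite{AT1}. In arbitrary type, Abe \cite{Abe} proved that $c\Shi^k$ has the weaker property of divisional freeness. M\"ucksch, R\"ohrle and Tran \cite{MRT} proved flag-accuracy of $c\Shi^k$ in all types and of $c\Cat^k$ in types A, B and C. Their treatment of these Catalan arrangements uses addition-deletion in larger families, and we claim no priority for those cases. Related deformations of type B are studied by Tran and Tsujie \cite{TT}. To our knowledge, inductive freeness in arbitrary rank was not known for $c\Shi^k$ in types B, C and D, nor for $c\Cat^k$ in type D. We prove it for every ideal-Shi arrangement of classical type.

Our strategy comes from Nakashima and Tsujie \cite{NT}. In order to study hereditary freeness in type A, they attached an integer weight to each coordinate and obtained a class in which a restriction merges two coordinates and combines their weights. In the other classical types, a restriction also creates hyperplanes $\{x_i=c\}$, which lie in two arithmetic progressions. We record them by two further weights. We also replace the digraph of \cite{NT} by a point, whose motion tells us in which order to add hyperplanes.

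Let $\Psi:=\{\pm x_i\pm x_j\mid i\neq j\}\cup\{\pm x_i\}$, and for an integer $N\geq0$ put
\begin{align*}
\langle N\rangle:=\{c\in\Z\mid c\equiv N,\ |c|<N\}.
\end{align*}
Here and below, congruences are modulo $2$.

\begin{Defi}\label{def-class}
A weight is a triple $w=(\bm n,a,b)$ with $\bm n\in\Z_{>0}^V$ and $a,b\in\Z$, such that $a\equiv b$, and $n_i+a\geq0$ and $n_i+b\geq0$ for all $i\in V$. Put $|\bm n|:=\sum_in_i$ and
\begin{align*}
m(\pm x_i\pm x_j):=n_i+n_j,\qquad m(\pm x_i):=n_i+a,\qquad h(w):=2|\bm n|+a+b.
\end{align*}
For $\alpha\in\Psi$, let $H_\alpha:=\{\alpha=m(\alpha)\}$. For a sign $\e=\pm1$ and a point $p\in\R^V$, we define
\begin{align*}
\Co(w)&:=\{\{\alpha=c\}\mid\alpha\in\Psi,\ c\in\langle m(\alpha)\rangle\}\cup\{\{x_i=c\}\mid i\in V,\ c\in\langle n_i+b+1\rangle\},\\
\A^\e(w,p)&:=\Co(w)\cup\{H_\alpha\mid\alpha\in\Psi,\ m(\alpha)>0,\ \alpha(p)+\e m(\alpha)>0\},\\
\Gr(w,p)&:=\{\ker\alpha\mid\alpha\in\Psi,\ |\alpha(p)|<m(\alpha)\}.
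\end{align*}
We call $p$ generic if $1$ and the $p_i$ $(i\in V)$ are linearly independent over $\Q$.
\end{Defi}

For generic $p$, we show that $c\A^\e(w,p)$ is inductively free, and we express its exponents through those of the central arrangement $\Gr(w,p)$. This subclass cannot be closed under all restrictions, since cones of Shi arrangements of large rank have non-free restrictions \cite{NT}. It is closed under those that the induction requires.

Section \ref{sec-res} describes these restrictions. Section \ref{sec-free} proves the inductive freeness of $c\A^\e(w,p)$. Section \ref{sec-shi} deduces the theorem on ideal-Shi arrangements.

\section{The arrangements $\A^\e(w,p)$ and their restrictions}\label{sec-res}
Throughout this section $\ell\geq2$. We say that $\beta\in\Psi$ is critical for $(\e,w,p)$ if
\begin{align*}
m(\beta)>0\quad\text{and}\quad\beta(p)+\e m(\beta)=0.
\end{align*}
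In this case $H_\beta\notin\A^\e(w,p)$ and $\ker\beta\notin\Gr(w,p)$. Definition \ref{def-class} is invariant under the substitution $(x_i,p_i)\mapsto(-x_i,-p_i)$ for any one $i$. Hence we may always assume that a critical root is $x_s-x_t$ or $x_s$.

\begin{Defi}\label{def-contr}
The contraction $(w',p')$ of $(w,p)$ along a critical root $\beta$ is given as follows. All data which are not mentioned remain unchanged.
\begin{itemize}
\item If $\beta=x_s-x_t$, we replace $s$ and $t$ by a new index $u$, and put
\begin{align*}
n_u:=n_s+n_t,\qquad p_u:=p_s+\e n_t=p_t-\e n_s.
\end{align*}
\item If $\beta=x_s$, we delete the index $s$ and replace $a$ by $a+2n_s$.
\end{itemize}
\end{Defi}
In both cases $w'$ is a weight on $\ell-1$ indices, and $h(w')=h(w)$.

\begin{Examp}
Let $w=((1,1,1),-1,-1)$ and $p=(1,-1,0)$. Then $\A^-(w,p)$ is the Weyl arrangement of type $D_3$, and $x_1-x_2$ is critical. The contraction is $w'=((2,1),-1,-1)$, $p'=(0,0)$. The arrangement $\A^-(w',p')$ consists of the five lines $x_u\pm x_3=\pm1$ and $x_u=0$. It is the section of $\A^-(w,p)$ by the plane $x_1-x_2=2$, with $x_u=x_1-1$.
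\end{Examp}

\begin{Lem}\label{lem-int}
Let $r,s,t>0$ and $d,X\in\R$.
\begin{itemize}
\item[(1)] We have $|X|<r+s+t$ if and only if
\begin{align*}
|X+s|<r+t\quad\text{or}\quad|X-r|<s+t.
\end{align*}
\item[(2)] Suppose that $r+d\geq0$ and $s+d\geq0$. Then $|X|<r+s+d$ if and only if
\begin{align*}
|X+s|<r+d\quad\text{or}\quad|X-r|<s+d\quad\text{or}\quad|2X+s-r|<r+s.
\end{align*}
\item[(3)] Suppose that $r+d\geq0$. Then $|X|<t+d+2r$ if and only if
\begin{align*}
|X+r+d|<r+t\quad\text{or}\quad|X-r-d|<r+t\quad\text{or}\quad|X|<t+d.
\end{align*}
\end{itemize}
\end{Lem}
\begin{proof}
The last condition in (2) means $-s<X<r$, which gives $|X|<\max\{r,s\}\leq r+s+d$. All other ``if'' assertions follow from the triangle inequality.

Conversely, assume the stated bound on $|X|$. In (1), the first condition holds when $X\leq r-s$, and the second holds otherwise. In (2), the three conditions hold when $X\leq-s$, $X\geq r$ and $-s<X<r$, respectively. In (3), we may assume $X\geq0$. If the last condition fails, then $t-r\leq X-r-d<r+t$, so the second condition holds.
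\end{proof}

\begin{Them}\label{thm-res}
Let $\beta$ be critical for $(\e,w,p)$, with contraction $(w',p')$. In suitable coordinates on $H_\beta$ and on $\ker\beta$,
\begin{align*}
\left(\A^\e(w,p)\cup\{H_\beta\}\right)^{H_\beta}=\A^\e(w',p'),\qquad
\left(\Gr(w,p)\cup\{\ker\beta\}\right)^{\ker\beta}=\Gr(w',p').
\end{align*}
\end{Them}
\begin{proof}
Take a sufficiently small $\eta>0$, and introduce the affine functions
\begin{align*}
X_i:=\frac{x_i-\eta p_i}{1+\e\eta}.
\end{align*}
Then $\A^\e(w,p)$ consists of
\begin{itemize}
\item[(a)] the hyperplanes $\{\alpha=c\}$ with $c\equiv m(\alpha)$ on which $|\alpha(X)|<m(\alpha)$,
\item[(b)] the hyperplanes $\{x_i=c\}$ with $c\equiv n_i+b+1$ on which $|X_i|<n_i+b$.
\end{itemize}
Indeed, the inequality in (a) reads $|c-\eta\alpha(p)|<(1+\e\eta)m(\alpha)$. It never holds if $m(\alpha)=0$. If $|c|\neq m(\alpha)$, it is equivalent to $|c|<m(\alpha)$. If $c=m(\alpha)>0$, it is equivalent to $\alpha(p)+\e m(\alpha)>0$, and the case $c=-m(\alpha)$ is obtained by replacing $\alpha$ by $-\alpha$. In (b), parity excludes $|c|=n_i+b$, so the condition is $c\in\langle n_i+b+1\rangle$. We use the same description, with the same $\eta$, for $\A^\e(w',p')$.

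(1) Let $\beta=x_s-x_t$. On $H_\beta$, we use the coordinates $x_j$ $(j\neq s,t)$ and $x_u:=x_s-n_t=x_t+n_s$. By the definition of $p_u$,
\begin{align}\label{eq-X1}
X_s=X_u+n_t,\qquad X_t=X_u-n_s
\end{align}
on $H_\beta$. Hyperplanes involving neither $x_s$ nor $x_t$ keep their equations, and those parallel to $H_\beta$ disappear.

Fix $j\neq s,t$ and a sign. The hyperplanes in the directions $x_s\pm x_j$ and $x_t\pm x_j$ restrict to hyperplanes $\{x_u\pm x_j=c\}$. For both directions the parity condition becomes $c\equiv n_u+n_j$. By \eqref{eq-X1} and Lemma \ref{lem-int} (1), we obtain exactly those on which $|X_u\pm X_j|<n_u+n_j$.

The hyperplanes in the directions $x_s$, $x_t$ and $x_s+x_t$ restrict to hyperplanes $\{x_u=c\}$. For $x_s$ and $x_t$, the parity conditions in (a) and (b) become $c\equiv n_u+a$ and $c\equiv n_u+b+1$, respectively. These are the two classes of integers. For $x_s+x_t=2x_u+n_t-n_s$, the parity condition becomes $c\in\Z$. Apply Lemma \ref{lem-int} (2), with $d=a$ to the first class and with $d=b$ to the second. We obtain exactly the hyperplanes on which $|X_u|<n_u+a$ and $|X_u|<n_u+b$, respectively. Thus the restriction is $\A^\e(w',p')$.

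(2) Let $\beta=x_s$. Since $p_s=-\e(n_s+a)$, on $H_\beta$ we have $x_s=n_s+a$ and
\begin{align}\label{eq-X2}
X_s=n_s+a.
\end{align}
For $j\neq s$, the hyperplanes in the directions $x_j\pm x_s$ restrict to hyperplanes $\{x_j=c\}$, and their parity condition becomes $c\equiv n_j+a$. By Lemma \ref{lem-int} (3), these and the hyperplanes of type (a) in the direction $x_j$ are together described by $|X_j|<n_j+a+2n_s$. All other hyperplanes keep their equations or disappear. Again the restriction is $\A^\e(w',p')$.

Finally, $\Gr(w,p)$ consists of the $\ker\alpha$ such that $|\alpha(X)|<m(\alpha)$ at the point $X=-\e p$. The numbers $X_i=-\e p_i$ satisfy \eqref{eq-X1} in case (1) and \eqref{eq-X2} in case (2). On $\ker\beta$ we have $x_s=x_t=:x_u$ or $x_s=0$, so the same directions are identified as above. The same applications of Lemma \ref{lem-int}, with $d=a$, prove the second equality.
\end{proof}

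We next move the point along a ray.

\begin{Lem}\label{lem-ray}
Fix $\e$, $w$ and a generic $p$. Call $\tau>0$ a wall if $(\e,w,\tau p)$ has a critical root.
\begin{itemize}
\item[(1)] There are finitely many walls. On each complementary interval in $\R_{>0}$, the arrangements $\A^\e(w,\lambda p)$ and $\Gr(w,\lambda p)$ do not depend on $\lambda$, and $\lambda p$ is generic for rational $\lambda$.
\item[(2)] At a wall $\tau$ the critical root $\beta$ is unique, and the point $p'$ in the contraction of $(w,\tau p)$ is generic.
\item[(3)] For $\lambda$ near such a wall, $\A^\e(w,\lambda p)$ equals $\A^\e(w,\tau p)\cup\{H_\beta\}$ if $\e(\tau-\lambda)>0$, and $\A^\e(w,\tau p)$ otherwise. Likewise, $\Gr(w,\lambda p)$ equals $\Gr(w,\tau p)\cup\{\ker\beta\}$ if $\lambda<\tau$, and $\Gr(w,\tau p)$ otherwise.
\end{itemize}
\end{Lem}
\begin{proof}
Part (1) is immediate from the definitions. If $\beta$ and $\gamma$ are both critical at $\tau$, then the rational form $m(\gamma)\beta-m(\beta)\gamma$ vanishes at $p$ and hence is zero. Thus $\gamma$ is a positive multiple of $\beta$, and $\gamma=\beta$. By Definition \ref{def-contr} and criticality, the $\Q$-span of $1$ and the $\ell-1$ coordinates of $p'$ contains the $\ell$ independent numbers $\tau p_i$. Therefore $p'$ is generic. Part (3) follows from the uniqueness of $\beta$ and the equality $\beta(\lambda p)=-\e m(\beta)\lambda/\tau$.
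\end{proof}

\section{Inductive freeness for $\A^\e(w,p)$}\label{sec-free}
For a multi-set $E$ and a number $h$, we write $h\pm E:=\{h\pm e\mid e\in E\}$. Unions of multi-sets are taken with multiplicities. The goal of this section is the following.

\begin{Them}\label{thm-free}
Let $w$ be a weight, let $\e=\pm1$, and let $p$ be generic. Then $\Gr(w,p)$ is free, and $c\A^\e(w,p)$ is inductively free with exponents
\begin{align*}
\{1\}\cup\bigl(h(w)+\e\exp(\Gr(w,p))\bigr).
\end{align*}
\end{Them}

We need three known results.

\begin{Them}[Terao; see Section 4.3 in \cite{OT}]\label{thm-terao}
Let $\A$ be central and $H\in\A$.
\begin{itemize}
\item[(1)] If $\A^H$ and $\A\setminus\{H\}$ are free with exponents $E$ and $E\cup\{e-1\}$, then $\A$ is free with exponents $E\cup\{e\}$.
\item[(2)] If $\A$ and $\A\setminus\{H\}$ are free, then $\A^H$ is free, and the three multi-sets of exponents are as in (1) for some $E$ and $e$.
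\end{itemize}
\end{Them}

\begin{Them}[\cite{ST,ABCHT}]\label{thm-ideal}
For an ideal $I$ of a root poset, the arrangement $\B_I:=\{\ker\alpha\mid\alpha\in I\}$ is free. For each $t\geq1$, the number of its exponents which are at least $t$ equals the number of roots of height $t$ in $I$.
\end{Them}

Let $\D_\ell^j$ consist of all hyperplanes $\{x_s=\pm x_t\}$ $(s\neq t)$ and $j$ of the coordinate hyperplanes.

\begin{Prop}[Jambu and Terao \cite{JT}]\label{prop-D}
For $0\leq j\leq\ell$, the arrangement $\D_\ell^j$ is inductively free with exponents $\{1,3,\dots,2\ell-3\}\cup\{\ell+j-1\}$.
\end{Prop}
In particular,
\begin{align}
\exp(\D_\ell^0)&=2\ell-2-\exp(\D_\ell^0),\qquad\exp(\D_\ell^\ell)=2\ell-\exp(\D_\ell^\ell),\label{eq-sym}\\
\exp(\D_\ell^j)&=\{1\}\cup\bigl(2+\exp(\D_{\ell-1}^{j-1})\bigr)\qquad(\ell\geq2,\ j\geq1).\label{eq-rec}
\end{align}

We begin with the central arrangements. Those in the second case of the next proof lie between the Weyl arrangements of types A and B, where freeness was classified in \cite{ER0}. We include a short argument for them.

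\begin{Lem}\label{lem-G}
If $p$ is generic, then $\Gr(w,p)$ is free.
\end{Lem}
\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. Write $\Gr=\Gr(w,p)$ and $q_i:=p_i-n_i$. After changing signs and renumbering, we may assume that all $p_i>0$ and that $q_1<\dots<q_\ell$. Then
\begin{align*}
\ker(x_i+x_j)\in\Gr\Leftrightarrow q_i+q_j<0,\qquad\ker x_i\in\Gr\Leftrightarrow q_i<a.
\end{align*}
By genericity, $q_\ell\neq-a$.

(1) Suppose that $q_\ell>-a$. The hyperplanes of $\Gr$ not involving $x_\ell$ define an arrangement $\Gr'$ in $\R^{\ell-1}$, which is free by induction. The other hyperplanes have the form $\{x_\ell=f\}$ with $f=0$ or $f=\pm x_i$. We claim that $\{f=g\}\in\Gr'$ whenever $\{x_\ell=f\}$ and $\{x_\ell=g\}$ are distinct members of $\Gr$.

If $\{x_\ell=\sigma x_i\}\in\Gr$ with $\sigma=\pm1$, then
\begin{align}\label{eq-simp}
\sigma p_i-n_i\leq q_i<q_\ell<\sigma p_i+n_i.
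\end{align}
For $f=\sigma x_i$ and $g=\sigma'x_j$ with $i\neq j$, this gives $|\sigma p_i-\sigma'p_j|<n_i+n_j$. For $f=x_i$ and $g=-x_i$, \eqref{eq-simp} with $\sigma=-1$ gives $q_i<-q_\ell<a$. For $f=0$ and $g=\pm x_i$, we have $q_i<q_\ell<a$. This proves the claim.

Hence, when the hyperplanes $\{x_\ell=f\}$ are added one at a time, each restriction is $\Gr'$. Theorem \ref{thm-terao} (1) shows that $\Gr$ is free.

(2) Suppose that $q_\ell<-a$. Then $p_i-p_j<p_i<n_i-a\leq n_i+n_j$ for all $i\neq j$, so every $\ker(x_i-x_j)$ belongs to $\Gr$. The set
\begin{align*}
I:=\{x_j-x_i\mid i<j\}\cup\{x_j+x_i\mid i<j,\ q_i+q_j<0\}
\end{align*}
is an ideal of type $D_\ell$, with simple roots $x_2+x_1$ and $x_j-x_{j-1}$ $(2\leq j\leq\ell)$. We have $\Gr=\B_I\cup\{\ker x_1,\dots,\ker x_d\}$, where $d=\#\{i\mid q_i<a\}$. If $d=0$, Theorem \ref{thm-ideal} applies.

Let $d>0$. For $r\leq d$ and $j\neq r$ we have $q_r+q_j<0$, so both hyperplanes $\ker(x_r\pm x_j)$ belong to $\B_I$. In particular, $\B_I$ is invariant under permutations of $x_1,\dots,x_d$. Let $J$ consist of $x_2,\dots,x_\ell$ and the roots in $I$ not involving $x_1$. It is an ideal of type $B_{\ell-1}$, with simple roots $x_2$ and $x_j-x_{j-1}$ $(3\leq j\leq\ell)$. When $\ker x_1,\dots,\ker x_d$ are added to $\B_I$ in turn, each restriction is isomorphic to $\B_J$.

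In both root systems, the height of a root is its value at $x_j=j-1$. Passing from $J$ to $I$ replaces each $x_j$ by the two roots $x_j\pm x_1$ of the same height. So $I$ has one more root than $J$ at each height $1,\dots,\ell-1$, and equally many at all other heights. Theorem \ref{thm-ideal} gives $\exp(\B_I)=\exp(\B_J)\cup\{\ell-1\}$. Applying Theorem \ref{thm-terao} (1) $d$ times, we conclude that $\Gr$ is free.
\end{proof}

\begin{Lem}\label{lem-grid}
Let $\B\subseteq\D_\ell^\ell$ be inductively free, and let $T\subset\R\setminus\{0\}$ be finite with $T=-T$. Put $\B[T]:=\B\cup\{\{x_i=t\}\mid i\in V,\ t\in T\}$. Then $c\B[T]$ is inductively free with exponents $\{1\}\cup(|T|+\exp(\B))$.
\end{Lem}
\begin{proof}
If $\B$ is empty, the cone is supersolvable, hence inductively free, with exponents $\{1,|T|,\dots,|T|\}$. Otherwise choose $H\in\B$ as in the definition of inductive freeness. Identify $H$ with $\R^{\ell-1}$ by dropping a coordinate which occurs in its equation. Then $\B^H\subseteq\D_{\ell-1}^{\ell-1}$, and the assumptions on $T$ give
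\begin{align*}
\B[T]^H=\B^H[T],\qquad\B[T]\setminus\{H\}=(\B\setminus\{H\})[T].
\end{align*}
The assertion follows by induction on $|\B|$ and Theorem \ref{thm-terao} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
By Lemma \ref{lem-G}, only the assertion on the cone remains. We call $(\e,w,p)$ good if this assertion holds, and we argue by induction, first on $\ell$ and then on $|\bm n|$. Write $V=\{1,\dots,\ell\}$ and $h=h(w)$.

If $\ell=1$, then $\A^\e(w,p)$ has $n_1+a+\e|\Gr(w,p)|$ points congruent to $n_1+a$, and $n_1+b$ points of the other parity. Its cone is inductively free with exponents $\{1,h+\e|\Gr(w,p)|\}$, as required. Let $\ell\geq2$.

\medskip\noindent
{\it Step 1. Let $j:=\#\{i\mid n_i+a>0\}$. Then $c\Co(w)$ is inductively free with exponents $\{1\}\cup(h-\exp(\D_\ell^j))$.}

If $a>b$, then $a\geq b+2$, and we may replace $(a,b)$ by $(b+1,a-1)$. This interchanges the two families of hyperplanes $\{x_i=c\}$, and it preserves $\Co(w)$, $h$ and $j=\ell$. So we assume $a\leq b$. We also assume that $n_1=\max_in_i$. There are three cases.

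(1-a) Let $n_1=1$. Then all $n_i=1$, and $\Co(w)=\D_\ell^j[T]$ for a set $T$ as in Lemma \ref{lem-grid}. More precisely, if $a=-1$, then $j=0$ and $T=\langle b+2\rangle$ has $b+1=h-(2\ell-2)$ elements. If $a\geq0$, then $j=\ell$, exactly one of the disjoint sets $\langle a+1\rangle$ and $\langle b+2\rangle$ contains $0$, and $|T|=a+b=h-2\ell$. The claim follows from Proposition \ref{prop-D}, Lemma \ref{lem-grid} and \eqref{eq-sym}.

(1-b) Let $n_1\geq2$ and $n_1+a=0$. Then all $n_i=n_1$ and $j=0$. Put
\begin{align*}
\widetilde w:=((n_1-1,\dots,n_\ell-1),a+1,b+1),
\end{align*}
and take a generic $\widetilde p$ close to the origin. Since $\langle2n_1\rangle=\langle2n_1-2\rangle\cup\{\pm(2n_1-2)\}$, we have $\Co(w)=\A^+(\widetilde w,\widetilde p)$. Moreover, $\Gr(\widetilde w,\widetilde p)=\D_\ell^0$ and $h(\widetilde w)=h-(2\ell-2)$. The claim follows from the induction on $|\bm n|$ and \eqref{eq-sym}.

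(1-c) Let $n_1\geq2$ and $n_1+a\geq1$. Then $n_1+b\geq1$ and $j\geq1$. Put
\begin{align*}
H:=\{x_1=n_1+b-1\}\in\Co(w),\qquad E:=\exp(\D_{\ell-1}^{j-1}).
\end{align*}
To describe the deletion, let $\widetilde w:=((n_1-1,n_2,\dots,n_\ell),a,b)$. Choose a generic $\widetilde p$ whose first coordinate is large and positive, and whose other coordinates are close to $0$. Then $\A^-(\widetilde w,\widetilde p)$ is obtained from $\Co(\widetilde w)$ by adding $H_\alpha$ for the roots $\alpha=x_1$, $x_1\pm x_i$ with $m(\alpha)>0$, where $m$ and $H_\alpha$ refer to $\widetilde w$.

Translate this arrangement by $-1$ in the first coordinate. In the direction of a root $\alpha=x_1$, $x_1\pm x_i$ with $N=m(\alpha)>0$, the constants $\langle N\rangle\cup\{N\}$ become $\langle N+1\rangle$. If $N=0$, this family is empty, and so is $\langle1\rangle$. The second family $\langle n_1+b\rangle$ in the direction $x_1$ becomes $\langle n_1+b+1\rangle\setminus\{n_1+b-1\}$. Hence the translate is $\Co(w)\setminus\{H\}$. We have $h(\widetilde w)=h-2$ and $\exp(\Gr(\widetilde w,\widetilde p))=\{0\}\cup E$. By the induction on $|\bm n|$, the cone of $\Co(w)\setminus\{H\}$ is inductively free with exponents
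\begin{align*}
\{1,h-2\}\cup(h-2-E).
\end{align*}

Next we describe the restriction. For $i\neq1$, the hyperplanes $\{x_i\pm x_1=c\}$ of $\Co(w)$ are given by $c\equiv n_1+n_i$ and $|c|<(n_1-1)+n_i$. On $H$ they become hyperplanes $\{x_i=c'\}$ with $c'\equiv n_i+b+1$. Those of this parity which are already in $\Co(w)$ are given by $|c'|<n_i+b$. Lemma \ref{lem-int} (3), with $(r,t,d)=(n_1-1,n_i,b)$, shows that
\begin{align*}
\Co(w)^H=\Co(\widehat w),\qquad\widehat w:=((n_2,\dots,n_\ell),a,b+2n_1-2).
\end{align*}
Here $h(\widehat w)=h-2$. For a generic $\widehat p$ close to the origin, $\Co(\widehat w)=\A^-(\widehat w,\widehat p)$ and $\Gr(\widehat w,\widehat p)=\D_{\ell-1}^{j-1}$. By the induction on $\ell$, the cone of $\Co(w)^H$ is inductively free with exponents $\{1\}\cup(h-2-E)$.

Therefore $c\Co(w)$ is inductively free with exponents $\{1,h-1\}\cup(h-2-E)$. By \eqref{eq-rec}, this is the claim.

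\medskip\noindent
{\it Step 2. Let $p$ be generic, and let $\tau$ be a wall as in Lemma \ref{lem-ray}, with critical root $\beta$. Consider rational $\lambda\neq\tau$ near $\tau$. If $(\e,w,\lambda p)$ is good on the side of $\tau$ where $H_\beta$ is absent, then it is good on the other side.}

Let $(w',p')$ be the contraction of $(w,\tau p)$. By Lemma \ref{lem-G}, the arrangement $\Gr(w,\lambda p)$ is free on both sides of $\tau$. By Lemma \ref{lem-ray} (3), Theorem \ref{thm-res} and Theorem \ref{thm-terao} (2), its exponents are $E\cup\{e\}$ for $\lambda<\tau$ and $E\cup\{e-1\}$ for $\lambda>\tau$, where $E=\exp(\Gr(w',p'))$ and $e$ is an integer.

The point $p'$ is generic and $h(w')=h$. By Theorem \ref{thm-res} and the induction on $\ell$, the cone of the restriction to $H_\beta$ is inductively free with exponents $\{1\}\cup(h+\e E)$. These are contained in the exponents of the cone on the good side. So adding $H_\beta$ preserves inductive freeness and raises the remaining exponent by one.

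If $\e=1$, we pass from $\lambda>\tau$ to $\lambda<\tau$, and this exponent changes from $h+e-1$ to $h+e$. If $\e=-1$, we pass from $\lambda<\tau$ to $\lambda>\tau$, and it changes from $h-e$ to $h-(e-1)$. In both cases the new triple is good.

\medskip\noindent
{\it Step 3. Conclusion.}

Let $p$ be generic, and let $\lambda$ run through the positive rational numbers. These are not walls. For small $\lambda$, we have $\A^-(w,\lambda p)=\Co(w)$ and $\Gr(w,\lambda p)=\D_\ell^j$. Thus $(-1,w,\lambda p)$ is good by Step 1. Increasing $\lambda$ and applying Step 2 at each wall, we find that it is good for all $\lambda$.

For large $\lambda$, the arrangement $\Gr(w,\lambda p)$ is empty and $\A^+(w,\lambda p)=\A^-(w,\lambda p)$. So $(1,w,\lambda p)$ is good. Decreasing $\lambda$ and applying Step 2 again, we find that it is good for all $\lambda$. Taking $\lambda=1$ completes the induction.
\end{proof}

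\section{The extended Shi and Catalan arrangements}\label{sec-shi}
To realize an ideal by a point, we use the description of the dominant regions of the Catalan arrangement.

\begin{Them}[Shi \cite{Shi}]\label{thm-shi}
For every ideal $I\subseteq\Phi^+$, there is a point $p$ such that $0<\alpha(p)<1$ for $\alpha\in I$ and $\alpha(p)>1$ for $\alpha\in\Phi^+\setminus I$.
\end{Them}

We can now prove our main result. The exponents in it are those found by Abe and Terao \cite{AT2}.

\begin{Them}\label{thm-main}
Let $\Phi$ be of type A, B, C or D, let $k\geq1$, and let $I\subseteq\Phi^+$ be an ideal. Then $c\Shi^k_{\pm I}$ is inductively free with exponents $\{1\}\cup(kh_\Phi\pm\exp(\B_I))$.
\end{Them}
\begin{proof}
First let $\Phi$ be of type $B_\ell$, $C_\ell$ or $D_\ell$. Its roots are $\pm x_i\pm x_j$, together with $\pm x_i$ in type B and $\pm2x_i$ in type C. Put $w:=((k,\dots,k),a,b)$, where
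\begin{align*}
(a,b):=
\begin{cases}
(k,-k)&\text{in type B},\\
(0,0)&\text{in type C},\\
(-k,-k)&\text{in type D}.
\end{cases}
\end{align*}
In each case $w$ is a weight, $h(w)=kh_\Phi$, and
\begin{align*}
\Co(w)=\{\{\alpha=2j\}\mid\alpha\in\Phi,\ j\in\Z,\ |j|<k\}.
\end{align*}
In type C, the two families $\langle k\rangle$ and $\langle k+1\rangle$ together give all $\{x_i=j\}$ with $|j|<k$. In type B only the first family is nonempty, and in type D both are empty. Moreover, $\gamma\mapsto2k\gamma/m(\gamma)$ is a bijection from $\{\gamma\in\Psi\mid m(\gamma)>0\}$ onto $\Phi$. Hence
\begin{align*}
\A^\e(w,p)&=\Co(w)\cup\{\{\alpha=2k\}\mid\alpha\in\Phi,\ \alpha(p)+2\e k>0\},\\
\Gr(w,p)&=\{\ker\alpha\mid\alpha\in\Phi,\ |\alpha(p)|<2k\}.
\end{align*}

By Theorem \ref{thm-shi} and the density of generic points, we can choose a generic $p$ with $0<\alpha(p)<2k$ for $\alpha\in I$ and $\alpha(p)>2k$ for $\alpha\in\Phi^+\setminus I$. Then $\Gr(w,p)=\B_I$. The roots with $\alpha(p)+2k>0$ form $\Phi^+\cup(-I)$, and those with $\alpha(p)-2k>0$ form $\Phi^+\setminus I$. Thus $\A^\pm(w,p)$ is the image of $\Shi^k_{\pm I}$ under $x\mapsto2x$, and Theorem \ref{thm-free} gives the assertion.

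Now let $\Phi$ be of type $A_{\ell-1}$, viewed as a standard parabolic subsystem of $B_\ell$. Then $I$ is also an ideal of type $B_\ell$. In the corresponding cone of type B, take the hyperplanes containing the flat $\{x_1=\dots=x_\ell,\ z=0\}$. They form $c\Shi^k_{\pm I}$ of type A, up to an empty one-dimensional factor. By \cite{HRS}, the hyperplanes of an inductively free arrangement which contain a given flat form an inductively free arrangement. This proves inductive freeness in type A, and the exponents are given by \cite{AT2}.
\end{proof}

\noindent
{\it Remark.}
\begin{itemize}
\item[(1)] In types B, C and D the proof uses neither \cite{Yo} nor \cite{AT2}. In particular, it proves the conjecture of Edelman and Reiner for these types by addition-deletion.
\item[(2)] The conclusion of Theorem \ref{thm-main} also holds in type $G_2$. Each ideal-Shi arrangement is reached from the Weyl arrangement by adding one hyperplane at a time through ideal-Shi arrangements. Their cones are free by \cite{AT2}, and the restrictions have rank two, so Theorem \ref{thm-terao} (2) suffices. Our method does not decide the types $F_4$, $E_6$, $E_7$ and $E_8$.
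\end{itemize}

Taking $I=\emptyset$ and $I=\Phi^+$, we obtain the following.

\begin{Cor}
Let $\Phi$ be a root system of classical type with exponents $e_1,\dots,e_\ell$, and let $k\geq1$.
\begin{itemize}
\item[(1)] The cone $c\Shi^k$ is inductively free with exponents $\{1,kh_\Phi,\dots,kh_\Phi\}$.
\item[(2)] The cone $c\Cat^k$ is inductively free with exponents $\{1,kh_\Phi+e_1,\dots,kh_\Phi+e_\ell\}$.
\end{itemize}
\end{Cor}

\end{document}
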